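\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\chr}{char}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
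\newtheorem{saynum}[thm]{}
\newtheorem{example}{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title{The sharp Lefschetz theorem for compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\begin{saynum}
A reduced projective curve $C$ of arithmetic genus $g$, over an algebraically closed field $k$, has many compactified jacobians \cite{OS,Se,Si}. The one in degree $g-1$ involves no choice of polarization. For nodal $C$, Alexeev \cite{Al96,Al04} named it the canonical compactified jacobian $\Jac_{g-1}(C)$, described its strata, and showed that the sheaves with a nonzero section form an ample Cartier divisor $\Theta$ on it. For smooth $C$, the divisor $3\Theta$ is very ample by the theorem of Lefschetz. Here we allow arbitrary singularities and ask which multiples of $\Theta$ are very ample.
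\end{saynum}

\begin{saynum}
For integral curves the theta bundle is ample \cite{So,Es97}. Esteves \cite{Es97} proved that its $r$-th power is very ample if $r\ge3$ and $r$ exceeds the dimension of every fiber of every torsion-free sheaf of rank 1. This gives $r=3$ for nodes and cusps. Whether $\Theta$ is always a Cartier divisor was left open there.
\end{saynum}

\begin{saynum}
For a stable curve $\Jac_{g-1}(C)$ is a stable quasiabelian variety \cite{Al04}. On these $(2g+1)\Theta$ is very ample by Alexeev and Nakamura \cite{AN}, and Nakamura \cite{Na} obtained the Lefschetz bound for the closely related projectively stable quasi-abelian schemes.

For worse singularities the main difficulty comes from strictly semistable sheaves, which exist in degree $g-1$ whenever $C$ is reducible. Theta functions of unspecified large degree separate points and embed the stable locus \cite{Es01}, and in characteristic 0 they embed the whole moduli space \cite{AK}. The same difficulty appears for vector bundles on a smooth curve, where the effective bounds of Esteves and Popa \cite{EP} separate tangent vectors only at stable points.
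\end{saynum}

\begin{saynum}
We show that the Lefschetz theorem does fail at strictly semistable points, and we find the optimal bound that replaces it. Let $m(C)$ be the largest number of irreducible components of $C$ that pass through one point.
\end{saynum}

\begin{thm}\label{thm:intro}
Assume $\chr k=0$.
\begin{enumerate}
\item For every reduced projective curve $C$, $\Theta$ is a Cartier divisor on $\Jac_{g-1}(C)$, the system $|2\Theta|$ has no base points, $|3\Theta|$ separates points, and
\[ r\Theta \text{ is very ample for all } r\ge\max\{3,\ m(C)/2\}. \]
\item This bound is optimal, even for plane curves. Let $m\ge5$, let $\lambda_1,\dots,\lambda_m$ be distinct and nonzero, and let $C$ be the curve $\prod_{i=1}^m(y^2z-\lambda_ix^3)=0$. Then $r\Theta$ is very ample if and only if $r\ge m/2$.
\item For every curve $C$ with planar singularities, $r\Theta$ is not very ample when $1\le r<m(C)/2-2$.
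\end{enumerate}
\end{thm}

\begin{saynum}
Thus $3\Theta$ is very ample when at most six components pass through each point, and it can fail to be when seven do. No fixed multiple of $\Theta$ is very ample for all unions of lines in $\bP^2$.

Theorem \ref{thm:intro} follows from Theorems \ref{thm:main} and \ref{thm:fail}. The former applies to the compactified jacobians $\Jac_{d,L}$ of all degrees and polarizations, with their possibly nonreduced scheme structure. It also shows that (i) holds in characteristic $p$, unless $p\mid r$ and $m(C)\in\{2r-1,2r\}$. Example \ref{ex:char3} shows that some such exception is necessary. We do not decide the other exceptional cases. Nor do we determine the threshold of each individual curve: for planar singularities at most two values $r\ge3$ are left undecided.
\end{saynum}

\begin{saynum}
The number $m(C)/2$ comes from the Amitsur--Levitzki theorem \cite{AL}: the least degree of a polynomial identity of $r\times r$ matrices is $2r$. Near a polystable sheaf, functions on $\Jac_{g-1}$ are built from oriented cycles of extensions between the stable summands, as in the description of the nodal case in \cite{CKV}. Sections of $r\Theta$ detect these cycles through traces of products of $r\times r$ matrices. When many components meet, a cycle can run through them in any order, and the traces may fail to tell the orders apart.

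Our sections are the theta functions of vector bundles used in \cite{Es97,Es01}. We compute them as determinants of Szeg\H o kernels, a technique that for smooth curves goes back to Fay \cite{Fay}; see also \cite{GP,BB}.
\end{saynum}

\section{Definition of $\Jac_E$ and of the theta bundle}

\begin{notation}
The curve $C$ need not be connected. Its components are $C_1,\dots,C_\gamma$, its smooth locus is $C^\circ$, and $\Pic^0(C)$ is the connected smooth group of line bundles of multidegree 0. A sheaf is \emph{admissible} if it is torsion-free of rank 1 on each component, and \emph{acyclic} if $H^0=H^1=0$. For a subcurve $Y$, we write $Y^c$ for the complementary subcurve and $F^Y\subset F$ for the subsheaf of sections supported on $Y$. A divisor is \emph{large} if its degree on each component is large.
\end{notation}

\begin{defn}[\cite{Es01}]
Let $E$ be a vector bundle on $C$ of constant rank $\rho$. An admissible sheaf $F$ is \emph{semistable} if $\chi(F\otimes E)=0$ and $\chi(F^Y\otimes E)\le0$ for all subcurves $Y$. It is \emph{stable} if the inequality is strict for $Y\ne\emptyset,C$.
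\end{defn}

\begin{saynum}
If $L$ is ample of degree $\lambda$, then $E=\cO^{\lambda-1}\oplus L^{g-1-d}$ gives the slope condition defining $\Jac_{d,L}$ in \cite{Al96}. Conversely, after twisting $F$ by a line bundle and $E$ by its inverse, $L=(\det E)^{-1}$ is ample and our condition is $L$-semistability.

So by \cite{Se,Si,La} the stack of semistable sheaves has the form $[Q/GL_N]$, with a projective GIT quotient $\Jac_E$. The closed points of $\Jac_E$ are the \emph{polystable} sheaves $F=\bigoplus_{a=1}^sF_a$. Here $F_a$ is stable on a subcurve $Y_a$, and each component of $C$ lies in exactly one $Y_a$. We call the $Y_a$ the \emph{blocks} of $F$. For $E=\cO_C$ we get $\Jac_{g-1}(C)$.
\end{saynum}

\begin{lem}\label{lem:local}
Let $F$ be polystable and $T=\Aut F=\bG_m^s$. There is a finitely generated $\bZ^s$-graded algebra $B$ such that $\Spec B_0$ is an open neighborhood of $[F]$ in $\Jac_E$, its preimage in the stack is $[\Spec B/T]$, and $F$ corresponds to a $T$-fixed point $\fm$. In particular $(\fm/\fm^2)^*=\Ext^1(F,F)$ as $T$-modules.
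\end{lem}

\begin{proof}
Choose a smooth point on each component. Trivializations of the sheaf at these points form a torsor $Q'\to Q$ under $H=\bG_m^\gamma$. An automorphism of an admissible sheaf is a scalar on each component, so $GL_N$ acts on $Q'$ with trivial stabilizers. Over an affine neighborhood of $[F]$, the scheme $Q'$ is affine, and hence is a $GL_N$-torsor over its quotient $\Spec B'$ \cite[0.9, 2.5]{MFK}. The stack there is $[\Spec B'/H]$.

The sheaf $F$ gives a point $z$ with closed orbit $H/T$. Lift a basis of the characters of $H/T$ to homogeneous elements $t_j\in B'$ with $t_j(z)=1$, and lift their inverses similarly to $t_j'$. After we invert the invariants $t_jt_j'$, the $t_j$ are units. Then $\Spec B'=H\times^T\Spec B$ with $B=B'/(t_j-1)$.
\end{proof}

\begin{saynum}
The determinant of cohomology \cite{KM} gives a line bundle
\[ \cL_E=\det R\Gamma(F\otimes E)^{-1} \]
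on the stack, with a section $\theta_E$ that is nonzero exactly where $F\otimes E$ is acyclic. The torus $T$ acts trivially on the fiber at a polystable sheaf, because $\chi(F_a\otimes E)=0$. By Lemma \ref{lem:local}, $\cL_E$ descends to $\Jac_E$, and so do the sections of its powers. For $E=\cO_C$ we write $\theta$ for the section and $\Theta$ for its zero scheme.
\end{saynum}

\section{Szeg\H o kernels and theta sections}

\begin{saynum}
Let $G$ be a vector bundle. At every $x\in C^\circ$ fix a local parameter $z_x$ and a local trivialization of $G$. Once $F$ is trivialized on the subscheme $2x$, a section of $F\otimes G$ with at most a simple pole at $x$ has an expansion $s_-z_x^{-1}+s_0+\cdots$. We call $s_-$ and $s_0$ its polar and constant coefficients.

Suppose that $F\otimes G$ is acyclic. For $y\in C^\circ$ and a vector $c$, there is a unique section $s^{y,c}$ of $F\otimes G(y)$ with polar coefficient $c$. The \emph{Szeg\H o kernel} is the matrix $S(x,y)$ that sends $c$ to the constant coefficient of $s^{y,c}$ at $x$. For $x\ne y$ it is intrinsically a map $(F\otimes G(y))|_y\to(F\otimes G)|_x$. It depends algebraically on $(x,y)$ and has a simple pole along the diagonal. For a reduced effective divisor $D\subset C^\circ$ we have
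\begin{equation}\label{eq:span}
H^0(F\otimes G(D))=\bigoplus_{y\in D}H^0(F\otimes G(y)).
\end{equation}
All of this works in families of sheaves $F$, locally on the base.
\end{saynum}

If $F$ is polystable and $x,y$ lie in different blocks, then $S(x,y)=0$.

\begin{defn}
A bundle $G$ is \emph{good} for a polystable sheaf $F$ if $F\otimes G$ is acyclic and $S$ is generically nonzero on $C_i\times C_j$ whenever $C_i$ and $C_j$ lie in the same block.
\end{defn}

For line bundles on nodal curves and $E=\cO_C$, the existence of an acyclic twist in the next lemma is due to Beauville \cite[2.1]{Be}.

\begin{lem}\label{lem:good}
Given $r\ge2$ and finitely many polystable sheaves, there are bundles $E_1,\dots,E_r$ with the rank and multidegree of $E$, good for all these sheaves, such that $\bigotimes\cL_{E_i}\simeq\cL_E^r$.
\end{lem}

\begin{proof}
Take a large reduced divisor $D\subset C^\circ$, of degree $d_i$ on $C_i$. Let $h$ run over the irreducible variety of tuples consisting, for each $i$, of $\rho d_i$ distinct points of $C_i\cap C^\circ$ with a one-dimensional quotient of the fiber of $E(D)$ at each. Let $D_h$ be the sum of the points, and $E_h\subset E(D)$ the kernel of the map to all the quotients. We claim that a general $E_h$ is good for a given $F$.

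The space $V=H^0(F\otimes E(D))$ has dimension $\rho\deg D$. A point with a quotient defines a functional on $V$ up to a scalar. The functionals coming from a subcurve $Y$ have common kernel $H^0(F^{Y^c}\otimes E(D))$, so they span a space of dimension
\begin{equation}\label{eq:rado}
\rho\deg D|_Y-\chi(F^{Y^c}\otimes E).
\end{equation}
Rado's theorem \cite{Ra} says that one can choose $b_i$ vectors from each of the sets $\Phi_i$, all linearly independent together, provided that $\bigcup_{i\in I}\Phi_i$ has rank at least $\sum_{i\in I}b_i$ for every $I$. By \eqref{eq:rado} and semistability it applies with $b_i=\rho d_i$. So the functionals of a general $h$ form a basis of $V^*$, which means that $F\otimes E_h$ is acyclic.

Let $C_i\ne C_j$ lie in one block. If $Y$ contains $C_i$ but not $C_j$, then $\chi(F^{Y^c}\otimes E)\le-1$. So Rado's theorem still applies after raising $b_i$ and lowering $b_j$ by one. For general $h$ we may therefore replace the functional at the first point $y\in C_j$ by one at a point of $C_i$ and keep a basis. A nonzero section killed by all the functionals of $h$ except the one at $y$ is then nonzero on $C_i$. It is a section of $F\otimes E_h(y)$, so $S\ne0$ on $C_i\times C_j$. For $i=j$ the same follows from the pole on the diagonal. This proves the claim.

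For a divisor $\Delta=\sum n_xx$ on $C^\circ$ consider the line bundle
\[ N_\Delta=\bigotimes_x(F|_x)^{n_x}\simeq\det R\Gamma(F(\Delta))\otimes\det R\Gamma(F)^{-1} \]
on the stack. It is additive in $\Delta$, and trivial if $\cO(\Delta)\simeq\cO$. We have $\cL_{E_h}\simeq\cL_E\otimes N_{D_h-\rho D}$. As $D$ is large, the map $h\mapsto\cO(D_h-\rho D)$ is onto $\Pic^0(C)$, so the images of the good $h$ contain a dense open subset. Any such subset contains $r$ elements with trivial product.
\end{proof}

\begin{saynum}
From now on $G=E_1\oplus\dots\oplus E_r$ is as in Lemma \ref{lem:good}, and $n=r\rho$ is its rank. Trivializations of $G$ respect this decomposition, so that $S=S^1\oplus\dots\oplus S^r$.

A \emph{modification} is a finitely supported collection $X=(X_x)_{x\in C^\circ}$ of $n\times n$ matrices with $X_x^2=0$. It defines the bundle $G^X$ that equals $(1+X_x/z_x)G$ near each $x$. The sections of $G^X$ are the rational sections of $G$ with at most simple poles, all in $C^\circ$, that satisfy $s_-=X_xs_0$ at each $x\in C^\circ$. We regard $X$ as a block diagonal matrix, and $S=(S(x,y))$ as a block matrix, both indexed by the support of $X$.
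\end{saynum}

\begin{lem}\label{lem:sections}
There are sections $\theta_X\in H^0(\Jac_E,\cL_E^r)$ such that $\theta_0=\theta_G$ and
\[ \theta_X/\theta_0=\det(1-XS) \]
on the open set $\theta_0\ne0$. The section $\theta_X$ is nonzero exactly where $F\otimes G^X$ is acyclic.
\end{lem}

\begin{proof}
Let $D\subset C^\circ$ be a large reduced divisor containing the support of $X$. For any family of semistable sheaves, consider the map
\[ H^0(F\otimes G(D))\to\bigoplus_{x\in D}(F\otimes G)|_x,\qquad s\mapsto(s_--X_xs_0)_x \]
of vector bundles of equal rank on the base. It computes the cohomology of $F\otimes G^X$. Changing the trivialization of $F$ on $2x$ by a unit congruent to 1 modulo $z_x$ replaces $s_0$ by $s_0+cs_-$. Since $X_x^2=0$, this multiplies the $x$-component of the map by $1-cX_x$, which has determinant 1. So the determinant of the map is a well-defined section of $\cL_G\simeq\cL_E^r$. Where $\theta_0\neq0$, the map has matrix $1-XS$ in the basis given by \eqref{eq:span}.
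\end{proof}

\section{Traces of traceless matrices}

Modifications only supply traceless matrices. We therefore need the lower bound in the Amitsur--Levitzki theorem for traces on $\fsl_n$; see \cite{Dr} for background on such identities. In this section $n\ge3$, and $m$ is an integer satisfying
\begin{equation}\label{eq:star}
m\le2n-2,\qquad\text{or}\qquad m\le2n\ \text{ and }\ n\ne0\text{ in }k.\tag{$*$}
\end{equation}

\begin{saynum}\label{say:staircase}
A \emph{cyclic polynomial} of degree $\ell$ is a formal sum
\[ f=\sum_wc(w)\tr(X_{w_1}\cdots X_{w_\ell}) \]
over the orderings $w$ of $1,\dots,\ell$ up to rotation. Substitute matrix units for the $X$'s, and draw an arrow $i\to j$ for each $e_{ij}$. The value of $f$ is the sum of $c(w)$ over the Eulerian circuits $w$ of this graph. Two classical facts follow \cite{AL,Sw}.
\begin{enumerate}
\item[(a)] If $\ell\le2N$ and $f$ vanishes on $\fgl_N$, then $f=0$. Indeed, an oriented cycle with at most one loop attached at each vertex has a unique Eulerian circuit.
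\item[(b)] If $\ell=2N+1$, $N\ge2$ and $f$ vanishes on $\fgl_N$, then $c(w)$ is a constant multiple of $\sgn(w)$. Indeed, take an $N$-cycle with two loops at one vertex and one loop at each of the others. Its two circuits show that $c$ changes sign when adjacent letters are exchanged.
\end{enumerate}
\end{saynum}

\begin{lem}\label{lem:traceless}
A cyclic polynomial $f$ of degree $2\le\ell\le m$ that vanishes on $\fsl_n$ is zero.
\end{lem}

\begin{proof}
Substituting $e_{11}-e_{22}$ for $X_1$ and $e_{11}-e_{33}$ for the other letters gives $\sum c(w)=0$. Substituting block matrices $A_i\oplus(-\tr A_i)$ then shows that $f$ vanishes on $\fgl_{n-1}$. If $\ell\le2n-2$, we are done by (a). The case $\ell=2n-1$ reduces to the case $\ell=2n$ on replacing $X_\ell$ by $[X_\ell,X_{\ell+1}]$. So let $\ell=2n$, with $n\ne0$ in $k$.

Let $f_x$ be the cyclic polynomial obtained by setting $X_x=1$. It vanishes on $\fgl_{n-1}$. By (a), setting a second letter equal to 1 gives zero. Expanding $f(X_1-\frac1n\tr X_1,\dots,X_\ell-\frac1n\tr X_\ell)=0$, we get
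\begin{equation}\label{eq:expand}
f=\frac1n\sum_x\tr(X_x)\,f_x\qquad\text{on }\fgl_n.
\end{equation}
By (b) there are constants $\mu_x$ such that the coefficient in $f_{w_j}$ of the word $w$ with $w_j$ deleted is $n(-1)^j\sgn(w)\mu_{w_j}$.

Now substitute for $X_{w_1},\dots,X_{w_{2n}}$ each of the two sequences
\begin{gather*}
e_{n1},\,e_{11},\,e_{12},\,e_{22},\,\dots,\,e_{n-1,n},\,e_{nn};\\
e_{12},\,\dots,\,e_{n-1,n},\,e_{nn},\,e_{n,n-1},\,\dots,\,e_{21},\,e_{11}.
\end{gather*}
Each graph has a unique Eulerian circuit, also after one loop is deleted. So \eqref{eq:expand} gives
\[ \sgn(w)c(w)=\mu_{w_2}+\mu_{w_4}+\dots+\mu_{w_{2n}}=(-1)^n\mu_{w_n}+\mu_{w_{2n}}. \]
As $n\ge3$, exchanging $w_1$ and $w_2$ does not change the last expression. Hence all $\mu_x$ equal one constant $\mu$, and $c(w)=(1+(-1)^n)\mu\sgn(w)$. For odd $n$ this is zero. For even $n$ we have $\chr k\ne2$. A rotation by one step preserves $c(w)$ and changes $\sgn(w)$, so again $c=0$.
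\end{proof}

\begin{lem}\label{lem:graph}
Let $\Gamma$ be a directed graph with $\ell\ge2$ arrows, in which each vertex lies on at most $m$ arrows, a loop being counted once. Let $X_a$ range over $\fsl_n$ if the arrow $a$ is a loop, and over $\fgl_n$ otherwise. Then the functions $\tr(X_{a_1}\cdots X_{a_\ell})$, indexed by the Eulerian circuits of $\Gamma$ up to rotation, are linearly independent.
\end{lem}

\begin{proof}
We may assume that $\Gamma$ has an Eulerian circuit and no isolated vertices. By Lemma \ref{lem:traceless} we may assume that it has at least two vertices. For each arrow $a$ that is not a loop put $X_a=v_au_a$, a column times a row.

Consider a vertex with $q$ loops and with $t\ge1$ other arrows in each direction, so that $2t+q\le2n$. A circuit passes through it in $t$ \emph{strands}. A strand consists of an incoming arrow $a$, a sequence of loops $b_1,\dots,b_j$, and an outgoing arrow $a'$. The strands at all the vertices determine the circuit, and the trace is the product of the numbers $u_aX_{b_1}\cdots X_{b_j}v_{a'}$. Different vertices involve different variables. So it suffices to find, at one vertex, a substitution with value 1 on a given system of strands and 0 on all other systems.

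Give each strand with $j$ loops its own set of $h=\lfloor j/2\rfloor+1$ basis vectors, numbered $1,\dots,h$. Put $u_a=e_1^*$ and $v_{a'}=e_1$, and for the loops substitute
\[ e_{12},\,\dots,\,e_{h-1,h},\ (e_{hh}-e_{00}),\ e_{h,h-1},\,\dots,\,e_{21}. \]
The middle term is present only for odd $j$, and $e_0$ is a basis vector belonging to no strand. The strands use at most $t+q/2\le n$ vectors, and fewer than $n$ if some $j$ is odd, so $e_0$ is available when needed. A nonzero product must keep the arrows of each strand together and in the given order, as required.
\end{proof}

\section{Description of the map given by $|r\Theta|$}

\begin{thm}\label{thm:main}
Let $C$ be a reduced projective curve over an algebraically closed field, and $E$ a vector bundle of rank $\rho$ on it.
\begin{enumerate}
\item For $r\ge2$ the bundle $\cL_E^r$ is globally generated.
\item For $r\ge3$ its sections separate the points of $\Jac_E$.
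\item If $r\ge3$ and $m(C)\le2r\rho$, then $\cL_E^r$ is very ample. When $\chr k$ divides $r\rho$, we assume here that $m(C)\le2r\rho-2$.
\item The subscheme $\Theta\subset\Jac_{g-1}(C)$ is a Cartier divisor.
\end{enumerate}
\end{thm}

\begin{example}
If at most four components pass through each point, then $3\Theta$ is very ample in every characteristic. This includes all nodal curves. The singularities of the individual components play no role.
\end{example}

\begin{example}
If $C$ is an arrangement of lines in $\bP^N$ with at most six lines through each point, and $\chr k\ne3$, then $3\Theta$ is very ample, however many lines there are.
\end{example}

The proof occupies the rest of this section. We assume $r\ge3$ until further notice.

\begin{lem}\label{lem:reconstruct}
Let $R=k$ or $k[\epsilon]/(\epsilon^2)$. Let $\cF,\cF'$ be families of semistable sheaves over $R$, each a direct sum of families whose closed fibers are stable on subcurves. Suppose that the $E_i$ are good for both closed fibers, and that $\det(1-XS)\in R$ is the same for $\cF$ and $\cF'$ for every $X$. Then $\cF\simeq\cF'$.
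\end{lem}

\begin{proof}
Take distinct smooth points $x,y,w$, and arbitrary maps of fibers
\[ X_x:E_1\to E_3,\qquad X_y:E_2\to E_1,\qquad X_w:E_3\to E_2. \]
The part of $\det(1-XS)$ that is linear in each of them is
\[ -\tr\big(X_xS^1(x,y)\,X_yS^2(y,w)\,X_wS^3(w,x)\big). \]
So the tensor $S^1(x,y)\otimes S^2(y,w)\otimes S^3(w,x)$, in which the fibers of the sheaf cancel, is the same for $\cF$ and $\cF'$. On the closed fiber it is generically nonzero on a product of three components exactly when they lie in one block. Hence the blocks coincide, and we may work on a single block.

Fix a general $w$ in it. On each component choose an entry of $S^2(\cdot,w)$ and an entry of $S^3(w,\cdot)$ that are generically invertible for $\cF$. By the equality of the tensors, the same entries are generically invertible for $\cF'$. Dividing by them gives
\[ S^1_{\cF'}(x,y)=u(x)\,S^1_{\cF}(x,y)\,u'(y), \]
where $u:\cF\dashrightarrow\cF'$ and $u':\cF'\dashrightarrow\cF$ are isomorphisms over a dense open set. Thus, for $y$ in a dense open set, $u$ carries $H^0(\cF\otimes E_1(y))$ onto $H^0(\cF'\otimes E_1(y))$. By \eqref{eq:span} the same holds with $y$ replaced by a large reduced divisor $D$ in that set. Both twisted sheaves are then globally generated, so $u(\cF)=\cF'$.
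\end{proof}

\begin{saynum}\label{say:setup}
We turn to tangent vectors. Let $F=\bigoplus F_a$ be polystable, with the $E_i$ good for it. Take $B$ and $\fm$ from Lemma \ref{lem:local}, put $\fn=\fm\cap B_0$, and invert the elements of $B_0\setminus\fn$. Let $v:B_0\to k$ be a \emph{nonzero} derivation at $\fn$ such that
\begin{equation}\label{eq:v}
v(\det(1-XS))=0\qquad\text{for all }X.
\end{equation}
Our aim is a contradiction.

Let $I\subset B$ be the ideal generated by the homogeneous elements of nonzero degree. Suppose that $v(I_0)=0$. Then $v$ factors through $B_0/I_0=B/I$, so it comes from a $T$-invariant first-order deformation of $F$. This is a direct sum of deformations of the $F_a$. It is trivial by Lemma \ref{lem:reconstruct}, so $v=0$. Therefore $v(I_0)\ne0$.
\end{saynum}

\begin{saynum}\label{say:leading}
\emph{The leading term of $v$.}
Before localization, $B$ has finitely many homogeneous generators in $\fm$. The monomials of degree $0\in\bZ^s$ in them form a finitely generated monoid. Hence $(I^\ell)_0\subset\fn^2$ for large $\ell$, and there is a largest $\ell$ with $v((I^\ell)_0)\ne0$. We have $\ell\ge2$, because $I_0\subset I^2$. Since $\fm=\fn B+I$, the derivation $v$ kills $(\fm I^\ell)_0$. So it defines a nonzero functional on the degree 0 part of $\operatorname{Sym}^\ell(I/\fm I)$. The space $I/\fm I$ is the part of $\fm/\fm^2$ of nonzero degree:
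\[ I/\fm I=\bigoplus_{a\ne b}\Ext^1(F_b,F_a)^*. \]

Think of the summand indexed by $(a,b)$ as an arrow between two blocks. A product of arrows has degree 0 exactly when it is a union of simple oriented cycles. If there is more than one cycle, the product lies in $\fn^2$. Thus the functional is given by tensors
\[ t_\sigma\in\bigotimes_{a\in K}\Ext^1(F_{\sigma a},F_a), \]
where $K$ is a set of $\ell$ blocks and $\sigma$ is a cyclic permutation of $K$. \emph{We fix $K$ such that some $t_\sigma$ is nonzero.}
\end{saynum}

\begin{saynum}
\emph{The relation satisfied by the leading term.}
Trivialize the family over $\Spec B$ on each subscheme $2x$ by a homogeneous generator. Write $S_{ab}$ for the part of $S$ with rows in $Y_a$ and columns in $Y_b$. Its entries are homogeneous, of the same degree as $\Ext^1(F_b,F_a)^*$.

Call a modification $X_a$ supported on $Y_a$ \emph{allowed} if $F_a\otimes G^{X_a}$ is acyclic. Then $1-X_aS_{aa}$ is invertible over $B_0$, and we put $M_a=(1-X_aS_{aa})^{-1}X_a$. For a sum $X=\sum_{a\in K}X_a$ of allowed modifications,
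\[ \det(1-XS)=\prod_a\det(1-X_aS_{aa})\cdot\det\Big(1-\sum_{a\ne b}M_aS_{ab}\Big). \]
By \eqref{eq:v}, applied to $X$ and to each $X_a$, the derivation $v$ kills the last determinant. Expand that determinant over permutations. A term lies in $\fn^2$ if it has two nontrivial cycles, or a cycle that visits some block twice. Modulo $\fn^2$ the determinant is therefore
\[ 1-\sum_{K'\subset K,\ |K'|\ge2}\ \sum_\sigma\tr\prod_{a\in K'}M_aS_{a,\sigma a}. \]
Here $\sigma$ runs over the cyclic permutations of $K'$, and products are taken in the order of $\sigma$. Since $X_a=0$ is allowed, induction on $K'$ shows that $v$ kills the inner sum for every $K'$. In particular
\begin{equation}\label{eq:cycle}
\sum_\sigma v\Big(\tr\prod_{a\in K}M_aS_{a,\sigma a}\Big)=0.
\end{equation}
By \ref{say:leading}, this expression depends only on the values of the $M_a$ at $\fm$ and on the classes of the $S_{a,\sigma a}$ in $I/\fm I$.
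\end{saynum}

\begin{saynum}
\emph{Passing to the singular points.}
The sheaf $\mathcal K_a$ of rational sections of $F_a$ is injective, and $\Hom(F_b,\mathcal K_a)=0$ for $b\ne a$. Hence
\[ \Ext^1(F_b,F_a)=\bigoplus_p\Hom_{\cO_p}\big(F_{b,p},(\mathcal K_a/F_a)_p\big), \]
where $p$ runs over the singular points of $C$. Choose $h$ so that each of these finite-dimensional modules is killed by $\fm_p^h$. Put $W_{a,p}=F_{a,p}/\fm_p^hF_{a,p}$, and let $V_{a,p}\subset(\mathcal K_a/F_a)_p$ consist of the polar parts killed by $\fm_p^h$. Both are finite-dimensional, and vanish unless $p\in Y_a$. Let $W_a$ and $V_a$ be their sums over $p$. We obtain injections
\[ \kappa:\Ext^1(F_b,F_a)\hookrightarrow\bigoplus_p\Hom_k(W_{b,p},V_{a,p})\subset\Hom_k(W_b,V_a). \]

Trivialize the $E_i$ near each $p$. For $u\in V_a\otimes k^n$, let $s_u$ be the unique rational section of $F_a\otimes G$ with polar parts $u$ and no other poles. For $x\in Y_a\cap C^\circ$ define
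\[ \mathrm{ev}_x:V_a\otimes k^n\to k^n,\quad u\mapsto s_u(x),\qquad
\mathrm{jet}_x:k^n\to W_a\otimes k^n,\quad c\mapsto[s^{x,c}]. \]
The first-order deformation given by $\xi\in\Ext^1(F_b,F_a)$ consists of the local sections $s+\epsilon s'$ in which $s$ is regular and $s'$ has polar part $\kappa(\xi)(s_b)$. So for $x\in Y_a$ and $y\in Y_b$, the derivative of $S(x,y)$ along $\xi$ is $\mathrm{ev}_x\circ\kappa(\xi)\circ\mathrm{jet}_y$.

For an allowed $X_a$, with $M_a$ evaluated at $\fm$, put
\[ N(X_a)=\sum_{x,y}\mathrm{jet}_x\,(M_a)_{xy}\,\mathrm{ev}_y\in\Hom_k(V_a,W_a)\otimes\fgl_n. \]
Let $\cN_a$ be the linear span of these elements. By multilinearity, \eqref{eq:cycle} becomes
\begin{equation}\label{eq:relation}
\sum_\sigma\Big\langle t_\sigma,\ (\xi_a)\mapsto\tr\prod_{a\in K}N_a\,\kappa(\xi_a)\Big\rangle=0\qquad\text{for all }N_a\in\cN_a.
\end{equation}
The brackets denote the value of a multilinear form on a tensor.
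\end{saynum}

\begin{lem}\label{lem:N}
The space $\cN_a$ contains $\Hom_k(V_{a,q},W_{a,p})\otimes\fgl_n$ for $p\ne q$, and it contains $\Hom_k(V_{a,p},W_{a,p})\otimes\fsl_n$.
\end{lem}

\begin{proof}
We write $E_i$ also for the corresponding summand of $k^n$. Take distinct indices $i,j,l$, general points $x,y$ on any components of $Y_a$, and matrices $X_x:E_j\to E_i$ and $X_y:E_l\to E_j$. For $X=X_x+X_y$ we have $(XS)^3=0$. So $X$ is allowed, as are $X_x$ and $X_y$, and
\[ N(X)-N(X_x)-N(X_y)=\mathrm{jet}_x\,X_xS^j(x,y)X_y\,\mathrm{ev}_y. \]
Since $E_j$ is good, the products $X_xS^j(x,y)X_y$ span $\Hom(E_l,E_i)$. By \eqref{eq:span} for large $D$, the spaces $\mathrm{jet}_x(E_i)$ span $W_a\otimes E_i$ as $x$ runs over any dense open subset of $Y_a$. The maps $\mathrm{ev}_y$ have no common kernel as $y$ runs over any such subset. Hence
\begin{equation}\label{eq:offdiag}
\Hom_k(V_a,W_a)\otimes\Hom(E_l,E_i)\subset\cN_a.
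\end{equation}

Let the group $\prod_pSL_n(k)$ act on $V_a\otimes k^n$ and on $W_a\otimes k^n$, the factor indexed by $p$ acting on the summands at $p$. We claim that $\cN_a$ is stable under conjugation by this group. It suffices to treat the generators $1+b$, where $b\in\Hom(E_j,E_i)$ with $i\ne j$ is placed at a single point $p$.

Let $X$ be allowed. Choose a rational section $f$ of $E_i\otimes E_j^*$ that is congruent to $b$ modulo $\fm_p^h$, is zero modulo $\fm_q^h$ at the other singular points $q$, vanishes to order two on the support of $X$, and has only simple poles, all in $C^\circ$. This is possible if we permit poles on a large reduced divisor. Let $X'$ be the collection of the polar coefficients of $f$ on $Y_a$. Then $\phi=1+f$ gives isomorphisms
\[ F_a\otimes G\to F_a\otimes G^{X'},\qquad F_a\otimes G^X\to F_a\otimes G^{X+X'}. \]
Indeed, at a pole $x$ of $f$ we have $\phi=(1+X'_x/z_x)(1+f_0)$ with $f_0$ regular and $f_0^2=0$. At a point $x$ of the support of $X$ we have $\phi\equiv1$ modulo $z_x^2$, and $z_xG\subset G^X\subset z_x^{-1}G$. In particular $X'$ and $X+X'$ are allowed.

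Let $s^X_u$ be the rational section of $F_a\otimes G^X$ with polar parts $u$. It equals $s_u+\sum_ys^{y,c_y}$, where $c=X(\mathrm{ev}(u)+Sc)$. Thus $N(X)u$ is the class of $s_u^X-s_u$ in $W_a\otimes k^n$. By uniqueness, $\phi s_u=s^{X'}_{\phi u}$ and $\phi s_u^X=s^{X+X'}_{\phi u}$. Subtracting, we find
\[ \phi N(X)\phi^{-1}=N(X+X')-N(X'). \]
On $V_a\otimes k^n$ and $W_a\otimes k^n$ the map $\phi$ acts as the given generator, so the claim follows.

Finally, \eqref{eq:offdiag} contains $\Hom_k(V_{a,q},W_{a,p})\otimes e$ for an off-diagonal matrix unit $e$. The matrices $g_p\,e\,g_q^{-1}$ span $\fgl_n$ if $p\ne q$, and $\fsl_n$ if $p=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:good}, for $r\ge2$ we can choose $G$ so that $\theta_G$ is nonzero at a given point. This proves (i). Part (ii) follows from Lemma \ref{lem:sections} and from Lemma \ref{lem:reconstruct} with $R=k$, taking the $E_i$ good for both points.

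For (iii) it remains to separate tangent vectors. A nonzero tangent vector killed by the map $|\cL_E^r|$ gives a derivation $v$ as in \ref{say:setup}. Some $t_\sigma$ is nonzero and the maps $\kappa$ are injective, so the image of $t_\sigma$ in $\bigotimes_{a\in K}(V_a\otimes W_a^*)$ is nonzero. Hence we can choose singular points $p_a,q_a\in Y_a$ and maps $\nu_a:V_{a,q_a}\to W_{a,p_a}$ such that the numbers
\[ c_\sigma=\Big\langle t_\sigma,\ (\xi_a)\mapsto\tr\prod_{a\in K}\nu_a\,\kappa(\xi_a)\Big\rangle \]
are not all zero.

Let $\Gamma$ be the graph on the singular points with an arrow $p_a\to q_a$ for each $a\in K$. At most $m(C)$ blocks pass through a point, so each vertex lies on at most $m(C)$ arrows. The maps $\kappa(\xi)$ respect the decomposition by points. So $c_\sigma=0$ unless $q_a=p_{\sigma a}$ for all $a$, that is, unless $\sigma$ is an Eulerian circuit of $\Gamma$. By Lemma \ref{lem:N} we may put $N_a=\nu_a\otimes Z_a$ in \eqref{eq:relation}, with $Z_a\in\fsl_n$ for loops and $Z_a\in\fgl_n$ for the other arrows. We get
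\[ \sum_\sigma c_\sigma\tr\prod_{a\in K}Z_a=0. \]
The hypothesis of (iii) gives \eqref{eq:star} for $n=r\rho$ and $m=m(C)$, so this contradicts Lemma \ref{lem:graph}.

For (iv), the connected group $\Pic^0(C)$ acts on $\Jac_{g-1}(C)$. It preserves the closure of each of the finitely many associated points. By Lemma \ref{lem:good} with $E=\cO_C$, no orbit lies in $\Theta$. So $\Theta$ contains no associated point, and $\theta$ is a nonzerodivisor.
\end{proof}

\section{Curves for which $r\Theta$ is not very ample}

Now $E=\cO_C$. Let $\pi:\widetilde C\to C$ be the normalization. Let $p_1,\dots,p_m$ be points of $\widetilde C$ on distinct components, lying over one point $p\in C$. Let $e$ be the dimension of the subspace of $T_pC$ spanned by the images of the tangent lines $T_{p_i}\widetilde C$.

\begin{thm}\label{thm:fail}
Let $1\le r<m/2-e$. If $e>0$, assume that $(2r)!\ne0$ in $k$. Then $|r\Theta|$ does not separate tangent vectors on $\Jac_{g-1}(C)$.
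\end{thm}

\begin{example}\label{ex:cusps}
The curve $\prod_{i=1}^m(y^2z-\lambda_ix^3)=0$ is a union of $m$ cubics with a cusp at $(0:0:1)$. There $e=0$, so $r\Theta$ is not very ample for $r<m/2$, in any characteristic. With Theorem \ref{thm:main} this proves Theorem \ref{thm:intro}(ii).
\end{example}

\begin{example}
At a planar singularity $e\le2$, which gives Theorem \ref{thm:intro}(iii). For instance, in characteristic 0, $3\Theta$ is not very ample for eleven concurrent lines in $\bP^2$.
\end{example}

\begin{saynum}\label{say:family}
Choose an acyclic line bundle $L$ on $\widetilde C$, local parameters $z_i$ at $p_i$, and generators $s^i$ of $H^0(L(p_i))$. Trivialize $L$ at $p_i$ by $z_is^i$. A section of $L'=\pi_*L(\sum p_i)$ near $p$ has vectors $s_-,s_0\in k^m$ of polar and constant coefficients. For $s^i$ these are the $i$-th basis vector and 0.

A function $f\in\fm_p$ acts by $(s_-,s_0)\mapsto(0,\delta s_-)$, where $\delta$ is the diagonal matrix of its derivatives at the $p_i$. These matrices form a space $\fd$ of dimension $e$. Let $Z$ be the scheme of $m\times m$ matrices $A=(a_{ij})$ with $A\delta A=0$ for all $\delta\in\fd$. Over $Z$ the sheaves
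\[ F_A=\{s\in L' : s_-=As_0\} \]
form a flat family of $\cO_C$-modules. They are acyclic, hence semistable, because $H^1(L')=0$ and $s\mapsto s_--As_0$ maps $H^0(L')$ isomorphically to $k^m$. We obtain a morphism
\[ \iota:Z\to U=\Jac_{g-1}(C)\setminus\Theta. \]
Rescaling $L$ on the components shows that $\iota$ is invariant under conjugation by the diagonal torus.

Let $x_j$ be a general point on the component of $p_j$, and let $t^j$ generate $H^0(L(x_j))$. By \eqref{eq:span}, $t^j(p_j)\ne0$. The space $H^0(F_A(x_j))$ is generated by $t^j+t^j(p_j)\sum_ia_{ij}s^i$. So for $i\ne j$ the Szeg\H o kernel $S(x_i,x_j)$ of $F_A$ is a nonzero constant times $a_{ij}$. A cyclic product of Szeg\H o kernels is a regular function on $U$. Hence \emph{every cycle $a_{i_0i_1}a_{i_1i_2}\cdots a_{i_li_0}$ with $l\ge1$ and distinct indices lies in $\iota^*\cO(U)$.}
\end{saynum}

\begin{lem}\label{lem:pencil}
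Let $R$ be a local Artinian $k$-algebra with residue field $k$. Suppose that $A+t\,uw^T\in Z(R[t])$, where $u,w\in R^m$ are nonzero modulo the maximal ideal. Suppose that the closed fiber of
\[ F_\infty=\{s\in L'\otimes R : w^Ts_0=0,\ s_--As_0\in Ru\} \]
is semistable. Then for every section $\eta$ of $\cO(r\Theta)$, the function $\iota^*(\eta/\theta^r)$ has degree at most $r$ in $t$ on this line.
\end{lem}

\begin{proof}
Choose $y_0$ with $w^Ty_0=1$. The graph of $A+t\,uw^T$ is spanned by the vectors $(Ay,y)$ with $w^Ty=0$ and by $(Ay_0+tu,y_0)$. So it extends to a subbundle $\Lambda\simeq\cO^{m-1}\oplus\cO(-1)$ of $\cO^{2m}$ on $\bP^1_R$. The preimage of $\Lambda$ in $L'$ is a flat family of semistable sheaves, with fiber $F_\infty$ at infinity.

The theta bundle pulls back to $\det(\cO^{2m}/\Lambda)=\cO(1)$. The section $\theta$ is invertible on the affine line. It vanishes at infinity, because $\sum u_is^i\in H^0(F_\infty)$. Since $\eta$ pulls back to a section of $\cO(r)$, the claim follows.
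\end{proof}

Let $b=(b_{jl})$ be a matrix of variables indexed by $0,\dots,2r$. For a cyclic permutation $\sigma$ of these indices, let $\varepsilon(\sigma)$ be the sign of the ordering $(0,\sigma0,\dots,\sigma^{2r}0)$. For a polynomial $\psi(b)$ put
\[ v_0(\psi)=\sum_\sigma\varepsilon(\sigma)\cdot\Big(\text{coefficient of }\prod_jb_{j,\sigma j}\text{ in }\psi\Big). \]

\begin{lem}\label{lem:AL}
If $\psi$ has degree at most $r$ on every line $b+t\,xy^T$, then $v_0(\psi)=0$.
\end{lem}

\begin{proof}
The space of matrices is the big cell of the Grassmannian $\operatorname{Gr}(2r+1,4r+2)$. Its complement is an integral hyperplane section. Through a general point of this divisor there passes a line of the Grassmannian transversal to it, and the affine part of that line has the form $b+t\,xy^T$. So $\psi$ has a pole of order at most $r$ along the divisor. By projective normality of the Grassmannian, $\psi$ is a linear combination of products $\prod_{c=1}^r\det b_{I_c,J_c}$ of $r$ minors, possibly empty.

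Such a product contains no monomial $\prod b_{j,\sigma j}$ unless $(I_c)$ and $(J_c)$ are both partitions of the index set. In that case put $X_j=e_{cc'}\in\fgl_r$ for $j\in J_c\cap I_{c'}$. For a cyclic $\sigma$, the monomial occurs exactly when $\sigma(I_c)=J_c$ for all $c$, and its sign does not depend on $\sigma$. Its coefficient is therefore $\pm\tr(X_0X_{\sigma0}\cdots X_{\sigma^{2r}0})$. So the value of $v_0$ on the product is
\[ \pm\tr\Big(X_0\sum_{\tau\in\mathfrak S_{2r}}\sgn(\tau)X_{\tau1}\cdots X_{\tau(2r)}\Big). \]
The inner sum vanishes on $r\times r$ matrices by the Amitsur--Levitzki theorem \cite{AL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
We have $m\ge2r+2e+1$. We construct a local Artinian algebra $R$, a linear map $\lambda:R\to k$, and vectors $u^j,w^j\in R^m$ for $0\le j\le2r$, such that
\begin{equation}\label{eq:isotropic}
(w^l)^T\delta\,u^j=0\qquad\text{for all }j,l\text{ and all }\delta\in\fd.
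\end{equation}
If $e=0$, take $R=k$, $\lambda=\mathrm{id}$, and let $u^j=w^j$ be $2r+1$ distinct basis vectors.

If $e>0$, let $\fd^\perp\subset k^m$ be the space of vectors $d$ with $\sum\delta_{ii}d_i=0$ for all $\delta\in\fd$. Choose a nonzero $u^0\in\fd^\perp$ whose support $P$ has at most $e+1$ elements, and let $w^0$ be the indicator vector of $P$. At least $2r+e$ indices lie outside $P$. So there are $2r$ independent vectors in $\fd^\perp$ supported outside $P$. Let $\omega(i_1,\dots,i_{2r})$ be the coordinates of their wedge product.

For $j\ge1$, let the entries of $u^j$ and $w^j$ be zero on $P$ and independent variables outside $P$. Let $R$ be the polynomial ring in these variables, modulo \eqref{eq:isotropic} and all monomials of degree greater than $4r$. The relations with $j=0$ or $l=0$ are trivial. Put
\[ \lambda\Big(\prod_{j=1}^{2r}u^j_{i_j}w^j_{i_j}\Big)=\omega(i_1,\dots,i_{2r}), \]
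and let $\lambda$ vanish on all other monomials. It kills the multiples of \eqref{eq:isotropic} with $j=l$, because $\omega\in\bigwedge^{2r}\fd^\perp$. It kills those with $j\ne l$, because only coordinates of $\omega$ with $i_j=i_l$ occur. So $\lambda$ is defined on $R$.

In both cases $A(b)=\sum b_{jl}\,u^j(w^l)^T$ is a point of $Z(R[b])$. For $\varphi\in\cO(U)$ define
\[ \psi_\varphi(b)=\lambda\big((\iota^*\varphi)(A(b))\big)\in k[b],\qquad v(\varphi)=v_0(\psi_\varphi). \]

We first show that $v$ is a nonzero tangent vector at $\iota(0)$. The function $\iota^*\varphi$ lifts to a linear combination of monomials in the $a_{ij}$ that are invariant under diagonal conjugation. For $e=0$, the functional $v$ is $\pm1$ on the cycles through all the $2r+1$ chosen indices, and 0 on all other monomials.

For $e>0$, a monomial can contribute only if it has the form $\prod_ja_{i_j,\,i'_{\sigma j}}$ with $\sigma$ cyclic and $\lambda(\prod_ju^j_{i_j}w^j_{i'_j})\ne0$. This forces $i_0,i_0'\in P$, and it forces the indices $i_j=i_j'$ for $j\ge1$ to be distinct and outside $P$. Invariance then gives $i_0=i_0'$. So the monomial is a simple cycle of length $2r+1$ with one vertex in $P$. Each $\sigma$ contributes the same amount to such a cycle, the sign $\varepsilon(\sigma)$ cancelling the sign from reordering the arguments of $\omega$. Thus
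\[ v(a_{i_0i_1}a_{i_1i_2}\cdots a_{i_{2r}i_0})=(2r)!\;u^0_{i_0}\,\omega(i_1,\dots,i_{2r}). \]
A simple cycle is not a product of two nonconstant invariant monomials. So in both cases $v$ is a derivation at $\iota(0)$, and it is nonzero by \ref{say:family}.

Now let $\varphi=\eta/\theta^r$, where $\eta$ is a section of $\cO(r\Theta)$. We have $A(b+t\,xy^T)=A(b)+t\,uw^T$, with $u=\sum x_ju^j$ and $w=\sum y_jw^j$. For $b=0$ and $x=y=(1,0,\dots,0)$, the limit sheaf in Lemma \ref{lem:pencil} is
\[ F_\infty=\{s\in L' : s_-\in ku^0,\ (w^0)^Ts_0=0\}. \]
The vectors $u^0$ and $w^0$ have the same support. If a subcurve $Y$ contains all or none of the components in this support, then $\chi(F_\infty^Y)=0$. Otherwise $\chi(F_\infty^Y)=-1$. So $F_\infty$ is semistable.

Semistability is open, so Lemma \ref{lem:pencil} applies for general $(b,x,y)$. Hence $\psi_\varphi$ has degree at most $r$ on a general line $b+t\,xy^T$, and therefore on all of them. By Lemma \ref{lem:AL}, $v(\eta/\theta^r)=0$ for every $\eta$.
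\end{proof}

\begin{example}\label{ex:char3}
The restriction on the characteristic in Theorem \ref{thm:main}(iii) cannot be dropped. Let $\chr k=3$ and take the curve of Example \ref{ex:cusps} with $m=5$. Then $Z$ is the space of all matrices indexed by $\bZ/5$, and $v_0$ defines a nonzero tangent vector at $\iota(0)$. We show that it kills $\psi=\iota^*(\eta/\theta^3)$ for every section $\eta$ of $\cO(3\Theta)$. For any permutation $\sigma$, let $\beta(\sigma)$ be the coefficient of $\prod a_{i,\sigma i}$ in $\psi$.

As in the proof above, $\psi$ has degree at most 3 on the lines $a\,e_{ij}+t\,xy^T$. Take $x_i=y_j=0$. The part of the coefficient of $at^4$ that is linear in each remaining entry of $x$ and $y$ gives $\sum_{\sigma i=j}\beta(\sigma)=0$.

Next, $\beta(\sigma)=0$ if $\sigma$ fixes an index $i$. To see this, restrict to matrices whose $i$-th row and column vanish off the diagonal, and take $z_i$ to be a global coordinate on $\widetilde C_i=\bP^1$. Modulo $a_{ii}^2$, multiplication by $1+a_{ii}/z_i$ on this component identifies $F_{A-a_{ii}e_{ii}}$ with $F_A$. So the restriction of $\psi$ has no term linear in $a_{ii}$.

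Finally put $c_{ij}=0,1,-1$ for $i-j=0,\pm1,\pm2$ respectively. Up to inversion and the symmetries of the pentagon, the permutations without fixed points are
\[ (01234),\quad(01243),\quad(02314),\quad(02413),\quad(01)(234),\quad(02)(134). \]
The sums $\sum_ic_{i,\sigma i}$ are $5,1,-1,-5,3,-3$. Modulo 3 they equal $-\varepsilon(\sigma)$ on the 5-cycles and 0 on the other two. Hence
\[ v_0(\psi)=-\sum_{i,j}c_{ij}\sum_{\sigma i=j}\beta(\sigma)=0. \]
So $3\Theta$ is not very ample for this curve, although $m(C)=5$.
\end{example}

\end{document}
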